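\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{a4wide}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\def\vec#1{{\bf #1}}

\begin{document}
\begin{center}
{\Large\bf Saturating Hall--Post Inequalities\\[6pt]
With Calogero-Type $\mathbf{N}$-Body Problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
The Hall--Post inequality between $N$-body and $(N-1)$-body energies is
saturated neither by spinless fermions in a one-dimensional oscillator
nor by the Calogero model. For convex pair potentials we derive a new
inequality, which both saturate for every $N$ and every coupling. We
also bound the quantum energy from below by the energy of a classical
equilibrium. This bound is exact for the Calogero model. It is
asymptotically exact, at large $N$ or large coupling, for every
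potential $|r|^\gamma$ with $\gamma\ge1$. A third inequality, in terms
of two-body energies, is saturated by the $D$-dimensional model with
two- and three-body forces.
\end{abstract}

A variational estimate of an $N$-body energy has a controlled error only
when a lower bound is also available. The Hall--Post inequalities
\cite{hp} supply one in terms of the energies of smaller systems. For
bosons they are exact for harmonic forces, and they have been applied to
nuclei, gravitating systems and quark models \cite{rev}.

Fermions have proved harder. Hall's bound \cite{hall}, a sum over $N-1$
two-body levels, gives only a fraction $\sqrt3/2$ of the oscillator
energy at large $N$ \cite{rev}. The bound of Basdevant and Martin
\cite{bm} for power laws rests on convexity inequalities which are
identities only for the oscillator. The group-theoretical bound of
\cite{jf} reduces to the usual one for spinless particles, and the
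refinement of \cite{vn} requires the wave functions of the subsystems.
Envelope theory is exact for the oscillator, but not once an
inverse-square force is added \cite{sc}. The local exclusion bounds of
\cite{ls} allow for such a force, at the price of a constant factor. The
Thomas--Fermi energy describes many fermions in a mean-field regime
\cite{fls}, but as a limit rather than as a bound at each $N$.

Khare and Richard \cite{kr} measured the defect of the Hall--Post
inequalities on solvable models, through the ratio $R_N$ of the exact
energy to the bound. We take up their three examples.

\begin{enumerate}
\item The Calogero model \cite{ca}. Here $R_N$ goes from $(N+1)/N$ for
fermions without inverse-square force to $\sqrt{N/(N-1)}$ at infinite
coupling.
\item Inverse-square forces with a hyper-Coulomb attraction \cite{ak}.
Here $1-R_N\simeq2/N$ at zero coupling.
\item The $D$-dimensional model with two- and three-body forces
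\cite{cm}. Here $R_N$ again tends to $\sqrt{N/(N-1)}$ at infinite
coupling.
\end{enumerate}

Our inequalities (\ref{main}) and (\ref{two}) hold for whole classes of
convex potentials. They give $R_N=1$ in the first and third models, for
all $N$ and all couplings, and $1-R_N=O(N^{-3})$ in the second. Our
inequality (\ref{sand}) encloses the energy between two classical
energies. By (\ref{asym}), its lower side loses no constant factor at
large $N$ for any convex power law. We know of no earlier lower bound
for self-bound fermions, valid at each $N$, which has this property and
is also exact for the oscillator.

We set $\hbar=m=1$ and begin with $N\ge3$ identical particles on a line.
Let $T_N$ be the kinetic energy with the centre of mass removed, and
write
\[
x_{ij}=x_i-x_j,\qquad S_N=\sum_{i<j}\frac1{x_{ij}^2},\qquad
\rho^2=\frac1N\sum_{i<j}x_{ij}^2 .
\]
The Hamiltonian is
\be\label{ham}
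H_N=K_N+\sum_{i<j}V(x_{ij})+f(\rho^2),\qquad
K_N=T_N+gS_N,\qquad g=\beta(\beta-1),
\ee
with $V$ even and $\beta>1/2$. Spinless fermions without inverse-square
force correspond to $\beta=1$. The ground-state energy $E[H_N]$ is the
infimum of $\langle H_N\rangle$ over real smooth functions $\psi$ of
compact support in the sector
$C_N=\{x_1<\dots<x_N,\ \sum_i x_i=0\}$. Functions on $C_N$ are extended
by translation invariance when convenient.

Put $\Delta(x)=\prod_{i<j}|x_{ij}|$ and $\psi=\Delta^\beta\phi$. Since
$K_N\Delta^\beta=0$, a normalized $\psi$ has
\be\label{form}
\langle K_N\rangle=\frac12\int_{C_N}|\nabla\phi|^2\,\Delta^{2\beta}\,dx .
\ee
Trial functions $\phi$ need not vanish on the walls, because cutting off
a Lipschitz function at a distance $\eta$ from them costs an energy
$O(\eta^{2\beta-1})$. For $\phi$ supported inside $C_N$,
eq.~(\ref{form}) also holds at $\beta=1/2$, and gives Hardy's inequality
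$T_N\ge S_N/4$. For functions of $\rho$ alone, (\ref{form}) is a radial
kinetic energy in dimension
\be\label{dim}
d_N=(N-1)(1+\beta N).
\ee

For $f=0$, the Hall--Post inequality tested in \cite{kr} is
\be\label{old}
E[H_N]\ge E\Big[\frac{N-1}{N-2}\,T_{N-1}
+\frac N{N-2}\Big(gS_{N-1}+\sum_{i<j<N}V(x_{ij})\Big)\Big].
\ee
Our first result is the following. {\em If $V$ is convex on the real
line and $f$ is concave on $(0,\infty)$, then}
\be\label{main}
E[H_N]\ge E\Big[\frac1\kappa\,K_{N-1}
+\frac N{N-2}\sum_{i<j<N}V(x_{ij})+f\Big(\frac{\rho^2}\kappa\Big)\Big],
\qquad \kappa=\frac{d_{N-1}}{d_N},
\ee
{\em where $\rho$ on the right is the hyperradius of the $N-1$
particles.}

To obtain (\ref{old}) one discards a particle. We shall instead regard
the positions as the eigenvalues of a matrix, and discard a row and a
column. The change of variables is that of Dixon and Anderson
\cite{da}, in the matrix form of \cite{fr}. Passing to a minor is known
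to decrease the suitably normalized free Fisher information \cite{st},
and its finite free analogue decreases when a polynomial is
differentiated \cite{gss}. The latter theorem is the $\beta\to\infty$
counterpart of our kinetic estimate.

For $y_1<\dots<y_{N-1}$, $s_k>0$ and real $a$, consider
\[
X=\begin{pmatrix}{\rm diag}(y)&b\\ b^T&a\end{pmatrix}
=O\,{\rm diag}(x)\,O^T,\qquad b_k=\sqrt{s_k},
\]
with $O$ orthogonal, and let $w_i=O_{Ni}^2$, so that $\sum_iw_i=1$. With
$P(t)=\prod_i(t-x_i)$ and $Q(t)=\prod_k(t-y_k)$, the last diagonal entry
of $(t-X)^{-1}$ gives
\[
\frac{Q(t)}{P(t)}=\sum_i\frac{w_i}{t-x_i},\qquad
\frac{P(t)}{Q(t)}=t-a-\sum_k\frac{s_k}{t-y_k}.
\]
Hence $(x,w)$, with $w$ in the open simplex, and $(y,s,a)$ both
parametrize the interlacing configurations
$x_1<y_1<x_2<\dots<y_{N-1}<x_N$. The residues are
$w_i=Q(x_i)/P'(x_i)$ and $s_k=-P(y_k)/Q'(y_k)$. With
$\Pi=\prod_{i,k}|x_i-y_k|$, it follows that
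$\prod_i w_i=\Pi/\Delta(x)^2$ and $\prod_k s_k=\Pi/\Delta(y)^2$.

The map from the roots of a monic polynomial to its coefficients has a
Vandermonde Jacobian, and so has the map from its coefficients to its
values at given points. The formulas for the residues therefore give
$dw=[\Delta(y)/\Delta(x)]\,dy$ at fixed $x$, and
$ds\,da=[\Delta(x)/\Delta(y)]\,dx$ at fixed $y$. We conclude that
\be\label{meas}
\Delta(x)^{2\beta}\prod_iw_i^{\beta-1}\,dx\,dw
=\Delta(y)^{2\beta}\prod_ks_k^{\beta-1}\,dy\,ds\,da ,
\ee
both sides being equal to $\Pi^{\beta-1}\Delta(x)\Delta(y)\,dx\,dy$. The
common translation of $x$, $y$ and $a$ factors out of both sides. Let a
bar denote the average over $w$ at fixed $x$, with weight
$\prod_i w_i^{\beta-1}$. The moments of this Dirichlet distribution are
\be\label{dir}
\overline{w_i}=\frac1N,\qquad
\overline{w_iw_j}=\frac{\beta+\delta_{ij}}{N(1+\beta N)} .
\ee

We now estimate the three terms of (\ref{main}) in turn. For a vector
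$p$ with $\sum_i p_i=0$, let $B$ be the upper left block of size $N-1$
of $O\,{\rm diag}(p)\,O^T$. The squared norm of its traceless part is
\[
\sigma(p)=\Tr B^2-\frac{(\Tr B)^2}{N-1}
=|p|^2-2\sum_iw_ip_i^2+\frac{N-2}{N-1}\Big(\sum_iw_ip_i\Big)^2 ,
\]
and (\ref{dir}) gives
\be\label{sig}
\overline{\sigma(p)}=\frac{N-2}N\Big[1+\frac1{(N-1)(1+\beta N)}\Big]|p|^2
=\kappa\,|p|^2 .
\ee
Take an $N$-body trial function $\phi(x)$, and let $p=\nabla\phi(x)$,
which does not depend on $w$. At fixed $s$ and $a$, a variation of $y$
with $\sum_k\delta y_k=0$ produces
$\delta x_i=\sum_kO_{ki}^2\,\delta y_k$, and hence
$\delta\phi=\sum_kB_{kk}\,\delta y_k$. The gradient of $\phi$ in the
relative coordinates of $y$ is thus the diagonal of the traceless part
of $B$, and (\ref{sig}) implies
\be\label{kin}
\overline{|\nabla_y\phi|^2}\le\kappa\,|\nabla\phi|^2 .
\ee

Next take $p=x\in C_N$. Then $B={\rm diag}(y)$, and $\sigma(p)$ is the
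squared hyperradius $\rho_y^2$ of $y$. Equation (\ref{sig}) and the
concavity of $f$ give
\be\label{hyp}
\overline{f(\rho_y^2/\kappa)}\le f(\rho_x^2).
\ee

For the pair potential we use a majorization which, for equal $w_i$, is
familiar from the theory of critical points of polynomials \cite{mp}.
Let $x^{(i)}$ be the ordered list $x$ with $x_i$ omitted, and let
$y'=\sum_iw_ix^{(i)}$. Fix $1\le l\le N-1$ and put $t=x_{N-l}$. The $l$
largest entries of $x^{(i)}$ add up to $lt+\sum_{j\ne i}(x_j-t)_+$.
Those of $y'$ therefore add up to $lt+\sum_j(1-w_j)(x_j-t)_+$. Those of
$y$ add up to at most
\[
lt+\sum_k(y_k-t)_+\le lt+\sum_{k<N}\big[(X-t)_+\big]_{kk}
=lt+\sum_j(1-w_j)(x_j-t)_+ ,
\]
since the matrix $(X-t)_+$ dominates both $X-t$ and $0$. The full sums
agree, because $a=\sum_j w_jx_j$. By the theorem of Hardy, Littlewood,
P\'olya and Rado \cite{mo}, these relations between partial sums imply
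that $y$ is a convex combination of permutations of $y'$. The function
$U'(y)=\sum_{k<l}V(y_{kl})$ is symmetric and convex, so
$U'(y)\le U'(y')\le\sum_iw_iU'(x^{(i)})$. Each pair survives in $N-2$ of
the lists $x^{(i)}$, whence
\be\label{pair}
\overline{U'(y)}\le\frac{N-2}N\sum_{i<j}V(x_{ij}).
\ee

Let $E'$ be the right-hand side of (\ref{main}). At fixed $s$, $a$ and
centre of mass of $y$, the function $\phi(x(y,s,a))$ is Lipschitz and
has bounded support, by Weyl's eigenvalue inequalities and interlacing.
It is thus an $(N-1)$-body trial function, and
\[
E'\int\phi^2\Delta(y)^{2\beta}dy\le
\int\Big[\frac{|\nabla_y\phi|^2}{2\kappa}
+\Big(\frac N{N-2}U'(y)+f(\rho_y^2/\kappa)\Big)\phi^2\Big]
\Delta(y)^{2\beta}dy .
\]
Integrate over $s$ and $a$ with weight $\prod_k s_k^{\beta-1}$, and pass
to the variables $(x,w)$ by (\ref{meas}). The estimates (\ref{kin}),
(\ref{hyp}) and (\ref{pair}) then give $E'\le\langle H_N\rangle$, which
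proves (\ref{main}).

Our first test is the Calogero model, for which $V=0$ and
$f(\rho^2)=\frac14\omega^2\sum_{i<j}x_{ij}^2=\frac12\Omega^2\rho^2$,
with $\Omega=\omega\sqrt{N/2}$. Its energy is $d_N\Omega/2$. The
right-hand side of (\ref{main}) is $d_{N-1}\Omega/(2\kappa)$, so that
\be
R_N=1\qquad\hbox{for all $N$ and $g$.}
\ee
In particular, the coefficient of $K_{N-1}$ in (\ref{main}) cannot be
increased.

The gain is not confined to harmonic forces. For $f=0$, the operator in
(\ref{main}) exceeds the one in (\ref{old}) by
\[
\frac{\beta\,\big[(N-1)\,T_{N-1}-(\beta-1)\,S_{N-1}\big]}
{(N-2)\,[1+\beta(N-1)]} .
\]
By Hardy's inequality, (\ref{main}) is therefore at least as strong as
(\ref{old}) for every convex $V$ when $\beta\le(N+3)/4$. At $g=0$ it
multiplies the kinetic energy in (\ref{old}) by $(N+1)/N$. For three
fermions with $V=|r|$, for instance, the bound rises from
$18^{1/3}a_1\simeq6.13$ to $24^{1/3}a_1\simeq6.74$, where $-a_1$ is the
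first zero of the Airy function.

The second test is the hyper-Coulomb model, with $V=0$ and
$f(\rho^2)=-\alpha/\rho$. Its energy is that of a hydrogen atom in
dimension $d_N$, namely $-2\alpha^2/(d_N-1)^2$. The right-hand side of
(\ref{main}) is $-2\alpha^2\kappa^2/(d_{N-1}-1)^2$. Hence
\be
R_N=\Big(\frac{1-1/d_{N-1}}{1-1/d_N}\Big)^2\simeq1-\frac4{\beta N^3}
\qquad(N\to\infty).
\ee
For $N=5$ and $g=0$ this equals $(112/115)^2\simeq0.95$, against
$(35/46)^2\simeq0.58$ from eq.~(13) of \cite{kr}. It also tends to $1$
as $g\to\infty$ at fixed $N$.

For anharmonic forces and large $N$, an $(N-1)$-body energy is hardly
easier to find than the $N$-body one, and the losses accumulate when
(\ref{main}) is iterated. We therefore give a bound which is reached in
one step. Let $f=0$, and let $V$ be convex, not constant, and
continuously differentiable for $r\ne0$. Write
$U(x)=\sum_{i<j}V(x_{ij})$ and define
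\be\label{cl}
{\cal E}_N=\min_{z\in C_N}\Big[\beta^2\sum_{i<j}\frac1{z_{ij}^2}+U(z)\Big].
\ee
The bracket is strictly convex, and it diverges at the walls and at
infinity, so there is a unique minimizer $z$. The coupling in (\ref{cl})
is $\beta^2$ rather than $g$; at $g=0$ this term represents the Pauli
principle.

Our second result is the following. {\em Let $\Omega_\pm\ge0$. Then}
\be\label{sand}
{\cal E}_N+\frac{N-1}2\,\Omega_-\ \le\ E[H_N]\ \le\
{\cal E}_N+\frac{N-1}2\,\Omega_+ ,
\ee
{\em where the lower bound holds if $V(r)-\Omega_-^2r^2/(2N)$ is convex
on the real line, and the upper bound holds if
$V(r)-\Omega_+^2r^2/(2N)$ is concave there.} The choice $\Omega_-=0$ is
always allowed. For the Calogero model $\Omega_-=\Omega_+$ and both sides
are exact. We then recover the known relation between its classical and
quantum energies \cite{cs}.

The proof uses a local energy in the manner of Barta \cite{ba}, as in
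the many-particle Hardy inequalities of \cite{hh}. Let
$F=-\beta\ln\Delta$. This function is convex on $C_N$ and satisfies
$\frac12|\nabla F|^2=\beta^2S_N$. For a smooth vector field $W$ on
$C_N$, an integration by parts in (\ref{form}) gives
\be\label{loc}
\langle H_N\rangle=\int\Big[\frac12|\nabla\phi+W\phi|^2+e\,\phi^2\Big]
\Delta^{2\beta}dx,\qquad
e=\frac12\nabla\!\cdot W-W\!\cdot\nabla F-\frac12|W|^2+U .
\ee
Thus $E[H_N]\ge\inf e$. For $\Omega\ge0$ we choose
\[
W=c+\Omega x,\qquad c=v-\Omega z,\qquad v=-\nabla F(z).
\]
With $M=N(N-1)/2$ and $\tilde V(r)=V(r)-\Omega^2r^2/(2N)$, we find
\be\label{e}
e(x)=\frac{d_N\Omega}2-\frac{|c|^2}2-\Omega\,c\cdot x
+\sum_{i<j}\Big[\beta\,\frac{c_i-c_j}{x_i-x_j}+\tilde V(x_{ij})\Big].
\ee
Since $W(z)=v$, eq.~(\ref{loc}) shows that
$e(z)={\cal E}_N+(N-1)\Omega/2$.

Let $L$ be the Hessian of $F$ at $z$, that is,
$(Lc)_i=\beta\sum_{j\ne i}(c_i-c_j)/z_{ij}^2$. It is positive definite
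on vectors of zero sum, and $Lz=v$. The equilibrium condition for
(\ref{cl}) reads $Lv=\nabla U(z)$. Therefore
\be\label{tau}
(L+\Omega)\,c=\tau,\qquad \tau_i=\sum_{j\ne i}\tilde V'(z_i-z_j).
\ee
By (\ref{e}), this is precisely the statement $\nabla e(z)=0$.

The essential point is that $c$ is ordered in the same way as $\tau$.
Let $Z$ be the matrix of $L+\Omega$ in the coordinates $c_{k+1}-c_k$.
Its column $l$ is found by applying $L+\Omega$ to a unit step between
$l$ and $l+1$, which gives
\[
Z_{kl}=\beta\sum_{j\le l}\Big(\frac1{z_{k+1,j}^2}-\frac1{z_{kj}^2}\Big)
\quad(k>l),\qquad
Z_{kl}=\beta\sum_{j>l}\Big(\frac1{z_{kj}^2}-\frac1{z_{k+1,j}^2}\Big)
\quad(k<l).
\]
All these entries are negative. Taking $\mu$ large in
$e^{-tZ}=e^{-t\mu}e^{t(\mu-Z)}$, we see that $e^{-tZ}$ has nonnegative
entries for $t\ge0$. The eigenvalues of $Z$ are positive, so
$Z^{-1}=\int_0^\infty e^{-tZ}dt$ has nonnegative entries as well.

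If $\tilde V$ is convex, then $\tilde V'$, with $\tilde V'(0)$ set to
zero, is odd and nondecreasing. Hence $\tau_i$ is nondecreasing in $i$,
and so is $c_i$. Every term of (\ref{e}) is then convex on $C_N$, and
the stationary point $z$ is the absolute minimum of $e$. This proves the
lower bound in (\ref{sand}).

If $\tilde V$ is concave, then $\Omega>0$ and $c_i$ is nonincreasing, so
$z$ is the absolute maximum of $e$. The trial function
\be\label{trial}
\phi\propto\exp\big(-c\cdot x-\Omega|x|^2/2\big)
\ee
cancels the square in (\ref{loc}). There is no boundary term, since
$\Delta^{2\beta}$ vanishes on the walls and $\Delta^{2\beta}/|x_{ij}|$ is
locally integrable. This proves the upper bound.

No finite $\Omega_+$ exists for potentials such as $|r|$ or $r^4$, but
the lower bound remains accurate. {\em Suppose that $V(0)=0$ and that,
for some $q\ge2$, $V(\lambda r)\le\lambda^qV(r)$ for all $\lambda\ge1$.
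Then}
\be\label{asym}
{\cal E}_N\le E[H_N]\le(1+\epsilon)^{q+1}{\cal E}_N,\qquad
\epsilon^2=\frac{2\sqrt{N+q-3}}{\beta N\,(N-1)^{1/q}} .
\ee
This covers every finite positive combination of powers $|r|^\gamma$
with $1\le\gamma\le q$. The quantity $\epsilon$ does not depend on the
strength of $V$, and it vanishes as $N\to\infty$ or $g\to\infty$. For
$q=2$ it equals $\sqrt{2/(\beta N)}$.

To prove the upper bound, put $n=N-1$, let $k_0=|v|^2/2$ be the first
term of (\ref{cl}) at the minimum, and define $\ell>0$ by
$U(z)=MV(\ell)$. Let $a_k=z_{k+1}-z_k$ and $m_k=k(N-k)$. Convexity of
$V$ gives $M\ell\ge\sum_{i<j}|z_{ij}|=\sum_km_ka_k$, and clearly
$k_0\ge\beta^2\sum_ka_k^{-2}$. We apply H\"older's inequality, and then
use $m_k\le N^2/4$ and $\sum_k m_k=M(N+1)/3$, to get
\be\label{unc}
k_0\ell^2\ge\frac{\beta^2}{M^2}\Big(\sum_km_k^{2/3}\Big)^3
\ge\frac{4\beta^2}{M^2N^2}\Big(\sum_km_k\Big)^3
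\ge\frac2{27}\,\beta^2nN^2 .
\ee

We use (\ref{trial}) again, now with $\Omega=(\epsilon\beta N/2\ell)^2$,
and write $\delta=x-z$. The logarithmic gradient of $\psi^2$ is
$-2[\nabla F(x)-\nabla F(z)+\Omega\delta]$. For $\nu\ge2$, integrate by
parts against the field $|\delta|^{\nu-2}\delta$. Since $F$ is convex,
this yields
$2\Omega\langle|\delta|^\nu\rangle\le(n+\nu-2)\langle|\delta|^{\nu-2}\rangle$.
By H\"older's inequality,
\be\label{mom}
\langle|\delta|^\nu\rangle^{2/\nu}\le\frac{n+\nu-2}{2\Omega}.
\ee
With $\nu=2$, the triangle inequality and (\ref{unc}) give
\[
\langle K_N\rangle=\frac12\langle|v+\Omega\delta|^2\rangle
\le k_0\Big(1+\sqrt{\frac{n\Omega}{4k_0}}\Big)^2\le(1+\epsilon)^2k_0 .
\]
With $\nu=q$, the relations $|\delta_{ij}|\le\sqrt2\,|\delta|$ and
$\sum_{i<j}\delta_{ij}^2=N|\delta|^2$ give
\[
\frac1M\sum_{i<j}\langle|\delta_{ij}|^q\rangle
\le\frac1n\Big(\frac{n+q-2}\Omega\Big)^{q/2}=(\epsilon\ell)^q .
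\]
Now $x_{ij}$ is a convex combination of $(1+\epsilon)z_{ij}$ and
$(1+\epsilon)\delta_{ij}/\epsilon$, with weights $1/(1+\epsilon)$ and
$\epsilon/(1+\epsilon)$. Moreover $V(r)\le V(\ell)[1+(|r|/\ell)^q]$ for
all $r$. Hence
\[
\langle U\rangle\le U(z)\Big[(1+\epsilon)^{q-1}
+\frac\epsilon{1+\epsilon}\big(1+(1+\epsilon)^q\big)\Big]
\le(1+\epsilon)^{q+1}U(z),
\]
and (\ref{asym}) follows.

The last example is the model in $D$ dimensions, which we take with a
general pair potential $u(r^2)$:
\be\label{hd}
H_N(\beta,u)=T_N+\sum_{i<j}\Big[\frac{\beta(\beta+D-2)}{r_{ij}^2}
+u(r_{ij}^2)\Big]
+\beta^2\sum_k\sum_{\substack{i<j\\ i,j\ne k}}
\frac{\vec r_{ki}\cdot\vec r_{kj}}{r_{ki}^2\,r_{kj}^2}.
\ee
Here $\beta\ge0$ for $D\ge2$, and trial functions vanish near
collisions. For $D=1$ we keep $\beta>1/2$; the three-body term then
vanishes and we are back to (\ref{ham}). Our third result is the
following. {\em If $u$ is convex, increasing and continuously
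differentiable on $[0,\infty)$, then}
\be\label{two}
E[H_N(\beta,u)]\ge(N-1)\,E\Big[H_2\Big(\frac{N\beta}2,\frac{Nu}2\Big)\Big].
\ee
The usual reduction to two bodies multiplies the inverse-square coupling
by $N/2$. In (\ref{two}) it is the exponent $\beta$ which is multiplied
by $N/2$, and this raises the coupling by a further $N(N-2)\beta^2/4$.

We first need a property of the two-body problem, of the same type as
the concavity properties in \cite{cms}. Write its ground state as
$r^{N\beta/2}\chi(r)$ and its energy as $E_2$. Then $\chi$ solves a
radial equation in dimension $d=D+\beta N$. With $s=r^2$, the function
$k(s)=-\chi'(r)/(r\chi(r))$ obeys
\be\label{ric}
d\,k+2sk'-sk^2+\frac N2\,u=E_2 .
\ee
The function $r^{d-1}\chi'$ vanishes at $0$ and $\infty$, and its
derivative changes sign once, from negative to positive. Hence $k\ge0$.

We claim that $k$ is nondecreasing. With $J=s^{d/2+1}\chi^2$, the
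derivative of (\ref{ric}) reads
\[
(Jk')'=\frac J{2s}\Big(k^2-\frac N2\,u'\Big).
\]
Suppose that $k'<0$ on a maximal interval $(s_1,s_2)$. Then $Jk'$
vanishes at $s_1$. This remains true if $s_1=0$, where $k$ and, by
(\ref{ric}), $sk'$ are bounded. The last bracket must therefore be
negative at points arbitrarily close to $s_1$. It is nonincreasing on
the interval, so it is negative throughout. Thus $Jk'$ is negative and
decreasing, and $s_2=\infty$. But $J$ is bounded, since $\chi$ decays
faster than any power. This forces $k\to-\infty$, a contradiction.

The identities (\ref{form}) and (\ref{loc}) hold for (\ref{hd}), with
$\Delta=\prod_{i<j}r_{ij}$. We set $h=2k/N$ and choose
\[
\vec W_i=\sum_{j\ne i}h_{ij}\,\vec r_{ij},\qquad h_{ij}=h(r_{ij}^2).
\]
For antisymmetric arrays of vectors $\vec A_{ij}$ and $\vec B_{ij}$,
expanding both sides shows that
\be\label{tri}
\sum_i\Big(\sum_j\vec A_{ij}\Big)\cdot\Big(\sum_j\vec B_{ij}\Big)
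=N\sum_{i<j}\vec A_{ij}\cdot\vec B_{ij}
-\sum_{i<j<l}\vec A_{ijl}\cdot\vec B_{ijl},
\ee
where $\vec A_{ijl}=\vec A_{ij}+\vec A_{jl}+\vec A_{li}$, and likewise
for $\vec B$. With $\vec A_{ij}=\vec B_{ij}=h_{ij}\vec r_{ij}$, this
gives $|W|^2\le N\sum_{i<j}h_{ij}^2r_{ij}^2$.

Now keep $\vec A_{ij}$ and take $\vec B_{ij}=\vec r_{ij}/r_{ij}^2$. Call
the sides of a triangle $\vec a,\vec b,\vec c$, with
$\vec a+\vec b+\vec c=0$ and lengths $a\le b\le c$. The two circulations
are
\[
\vec A=(h_c-h_b)\,\vec c-(h_b-h_a)\,\vec a,\qquad
\vec B=\frac{\vec a}{a^2}+\frac{\vec b}{b^2}+\frac{\vec c}{c^2}.
\]
Since $\vec c$ is the longest side, $\vec c\cdot\vec a\le0$ and
$\vec c\cdot\vec b\le0$. Therefore
\[
\vec c\cdot\vec B\le1+\frac{\vec c\cdot(\vec a+\vec b)}{c^2}=0,\qquad
\vec a\cdot\vec B\ge1+\frac{\vec a\cdot(\vec b+\vec c)}{b^2}
=1-\frac{a^2}{b^2}\ge0 .
\]
As $h_a\le h_b\le h_c$, we have $\vec A\cdot\vec B\le0$, and (\ref{tri})
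gives $-W\cdot\nabla F\ge\beta N\sum_{i<j}h_{ij}$. Inserting both
estimates in (\ref{loc}) and using (\ref{ric}), we obtain
\[
e\ge\sum_{i<j}\Big[(D+\beta N)\,h+2sh'-\frac N2\,sh^2+u\Big]_{s=r_{ij}^2}
=(N-1)\,E_2 ,
\]
which proves (\ref{two}).

For $u(r^2)=\omega^2r^2/4$, the right-hand side of (\ref{two}) is
$(N-1)(D+\beta N)\,\omega\sqrt{N/8}$. This is the exact energy
\cite{cm,kr}, so the inequality is saturated for all $N$, $D$ and
$\beta$.

We close with three comments.
\begin{enumerate}
\item
Some hypothesis on $V$ is needed to improve the coefficient of
$T_{N-1}$ in (\ref{old}). Take $g=0$ and
$V(r)=\lambda^2\min_{1\le k<N}(|r|-k)^2$, with $\lambda\to\infty$. A
Gaussian centred on an equally spaced chain gives
$E[H_N]\le(N-1)\lambda\sqrt{N/2}\,[1+o(1)]$. On the other hand, reduce
the $(N-1)$-body problem to two bodies by (\ref{old}), and use the
harmonic approximation in each well. This gives
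\[
E\Big[A\,T_{N-1}+\frac N{N-2}\sum V\Big]
\ge\lambda\sqrt{\frac{A\,N(N-1)(N-2)}2}\,[1+o(1)] .
\]
No coefficient $A>(N-1)/(N-2)$ is therefore valid for all potentials.
\item
For $\beta>(N+3)/4$ we have not shown that (\ref{main}) is stronger than
(\ref{old}) for every convex $V$. Both remain valid, and under the
hypothesis of (\ref{asym}) the classical bound becomes exact at strong
coupling.
\item
Our derivations do not cover fermions in two or more dimensions, nor the
$BC_N$ and periodic models also mentioned in \cite{kr}. For the latter
models, (\ref{loc}) is still available, and the question is whether the
ordering argument which follows (\ref{tau}) has a counterpart.
\end{enumerate}

\end{document}
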